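\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=2.4em}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathcal H}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\bb{\mathfrak b}
\def\m{\mathfrak m}
\def\uu{\mathfrak u}
\def\sll{\mathfrak{sl}}
\def\bl{{\bm\lambda}}
\def\bmu{{\bm\mu}}
\def\T{\mathbf T}
\def\e{\varepsilon}
\DeclareMathOperator{\End}{End}

\title[Hahn algebras for semisimple Lie algebras]{Hahn algebras for semisimple Lie algebras and the Terwilliger algebras of ordered set partitions}
\author{Claude}
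\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex semisimple Lie algebra and let $V$ be a tensor product of finite-dimensional irreducible $\g$-modules. For $\g=\sll_2$ and two factors, Huang proved that the weight spaces of $V$ are irreducible under the Cartan elements of the factors and the diagonal Casimir element, which realize the universal Hahn algebra. We extend this theorem to every $\g$ and any number of factors. If $\g$ is simple and at least two factors are nontrivial, the same operators act irreducibly on $V(\theta)$ for every nonzero weight $\theta$ interior to the weight polytope. After the diagonal elements of weight zero and degree at most three are adjoined, every nonzero weight space is irreducible, with no hypothesis, and we determine which of these modules are isomorphic. The degree three is optimal. As an application we obtain the structure and the dimension of the Terwilliger algebra of the scheme of ordered set partitions of any shape. The shapes with two parts give the Johnson graphs.
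\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}\label{s:intro}

We first fix some conventions. Vector spaces and tensor products are over $\C$, subalgebras of associative algebras contain the unit, and modules are finite-dimensional. The set $\N$ contains $0$.

Let $E,F,H$ be the usual basis of $\sll_2$ and let $L_n$ be its irreducible module of dimension $n+1$. Huang \cite[Theorem 1.5]{Huang} constructed a homomorphism $\natural$ from the universal Hahn algebra $\HH$ to $U(\sll_2)\otimes U(\sll_2)$. Its image is generated by $H\otimes1-1\otimes H$ and the coproduct of the Casimir element. The Clebsch--Gordan coefficients relate the eigenbases of these two operators. Writing $V(\theta)$ for the $\theta$-weight space of $V$, we can state his main result on modules as follows.

\begin{thm}[Theorem 1.7, \cite{Huang}]\label{thm:Huang}
For $m,n\in\N$ and $0\le\ell\le m+n$ the $\HH$-module $(L_m\otimes L_n)(m+n-2\ell)$ is irreducible. The triples that give a module isomorphic to it are $(m,n,\ell)$, $(m+n-\ell,\ell,n)$, $(\ell,m+n-\ell,m)$ and $(n,m,m+n-\ell)$.
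\end{thm}

Now let $\g$ be any complex semisimple Lie algebra. Fix a Cartan subalgebra $\h$ and a Borel subalgebra $\bb=\h\oplus\n$, with roots $R$ and simple roots $\Pi$. We view $\Pi$ as the Dynkin diagram. Choose Chevalley root vectors $e_\alpha$ and put
$$
h_\alpha=[e_\alpha,e_{-\alpha}],\qquad \kappa_\alpha=e_{-\alpha}e_\alpha\qquad(\alpha\in R).
$$
A \emph{triangle} is a product $e_\alpha e_\beta e_\gamma$ with $\alpha+\beta+\gamma=0$. The Killing form defines the inner product $(\,,\,)$ on weights and the Casimir element $\Lambda\in U(\g)$.

Fix $r\ge2$. For $x\in U(\g)$ let $x^{(a)}\in U(\g)^{\otimes r}$ be the copy of $x$ in the $a$th factor. Let $\Delta:U(\g)\to U(\g)^{\otimes r}$ be the homomorphism with $\Delta(x)=\sum_a x^{(a)}$ for $x\in\g$. Let $\h^r$ be the span of all $h^{(a)}$ with $h\in\h$ and $1\le a\le r$.

\begin{defn}\label{defn:H}
The subalgebras $\HH_1\subseteq\HH_2\subseteq\HH_3$ of $U(\g)^{\otimes r}$ are given as follows:
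\begin{enumerate}
\item $\HH_1$ is generated by $\h^r$ and $\Delta(\Lambda)$.
\item $\HH_2$ is generated by $\h^r$ and the elements $\Delta(\kappa_\alpha)$, $\alpha\in R$.
\item $\HH_3$ is generated by $\HH_2$ and the elements $\Delta(t)$ for all triangles $t$.
\end{enumerate}
\end{defn}

The three algebras coincide when $\g=\sll_2$. If also $r=2$, they are generated by $\natural(\HH)$ and the element $\Delta(H)$, which is a scalar on each weight space.

Let $L(\lambda)$ be the irreducible $\g$-module of highest weight $\lambda$. For a tuple $\bl=(\lambda_1,\dots,\lambda_r)$ of dominant integral weights put
$$
L_\bl=L(\lambda_1)\otimes\cdots\otimes L(\lambda_r),\qquad \xi=\lambda_1+\cdots+\lambda_r.
$$
Each weight space $L_\bl(\theta)$ is an $\HH_3$-module. The diagonal action of representatives of the Weyl group preserves each $\HH_i$, so it is enough to treat dominant $\theta$. Write $\xi-\theta=\sum_{\alpha\in\Pi}c_\alpha\alpha$ and let
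$$
S=\{\alpha\in\Pi\mid c_\alpha>0\}.
$$
Thus $S=\Pi$ exactly when $\theta$ is interior to the weight polytope of $L_\bl$. For $I\subseteq\Pi$ let $\nu_I$ denote the orthogonal projection of a weight $\nu$ to $\R I$.

\begin{thm}\label{thm:irr}
Let $\theta$ be a dominant weight of $L_\bl$.
\begin{enumerate}
\item The $\HH_3$-module $L_\bl(\theta)$ is irreducible.
\item Suppose that $\theta_I\ne0$ for every connected component $I$ of $S$ with $|I|\ge2$. Then the $\HH_2$-module $L_\bl(\theta)$ is irreducible.
\item Suppose in addition that for every such $I$ at least two of $\lambda_{1,I},\dots,\lambda_{r,I}$ are nonzero. Then the $\HH_1$-module $L_\bl(\theta)$ is irreducible.
\end{enumerate}
\end{thm}

The hypotheses in (ii) and (iii) are vacuous for $\sll_2$. Hence each part contains the irreducibility in Theorem \ref{thm:Huang}.

\begin{rem}\label{rem:sharp}
Neither hypothesis can be dropped for any simple $\g$ of rank at least two. For $h,h'\in\h$ the vector $[e_\alpha,h]\otimes[e_{-\alpha},h']$ is symmetric in $h,h'$. It follows that $\bigwedge^2\h$ is a proper nonzero $\HH_2$-submodule of $(\g\otimes\g)(0)$. So the generators of degree three are needed in (i). If only one $\lambda_a$ is nonzero, then $\HH_1$ acts by scalars on every weight space.
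\end{rem}

\begin{defn}\label{defn:exchange}
Let $I$ be a connected component of $S$ with $\theta_I=0$. Suppose that $a\ne b$ and that $\lambda_{c,I}=0$ for all $c\notin\{a,b\}$. If $|I|\ge2$, suppose also that $\lambda_{b,I}=0$. The corresponding \emph{exchange at $I$} interchanges $\lambda_{a,I}$ and $\lambda_{b,I}$ and keeps the parts of all weights orthogonal to $I$. We write $\bl\sim_\theta\bmu$ if $\bmu$ arises from $\bl$ by at most one exchange at each such $I$.
\end{defn}

\begin{thm}\label{thm:iso}
Let $\theta$ be a dominant weight of $L_\bl$ and of $L_\bmu$. The $\HH_3$-modules $L_\bl(\theta)$ and $L_\bmu(\theta)$ are isomorphic if and only if $\bl\sim_\theta\bmu$.
\end{thm}

Since $\HH_3$ contains $\Delta(\h)$, spaces of different weights are never isomorphic. For $\sll_2$ and $r=2$, Theorem \ref{thm:iso} gives those isomorphisms of Theorem \ref{thm:Huang} that preserve the weight. They are the ones that govern the Johnson graphs.

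Sections \ref{s:pre} and \ref{s:vector} supply the tools. Theorems \ref{thm:irr}(i) and \ref{thm:iso} are proved in \S\ref{s:H3}. We pass from $\HH_3$ to $\HH_2$ in \S\ref{s:H2}, and from $\HH_2$ to $\HH_1$ in \S\ref{s:H1}. Section \ref{s:T} treats Terwilliger algebras and ends with a discussion of earlier work.

\section{Preliminaries on weight spaces}\label{s:pre}

From now on elements of $U(\g)$ act on tensor products through $\Delta$, which we omit from the notation. For $J\subseteq\Pi$ let $R_J=R\cap\Z J$, let $\g_J$ be the semisimple subalgebra with roots $R_J$, and let $\uu_J$ be spanned by the $e_\beta$ with $\beta$ positive and not in $R_J$. We use the following standard facts; see \cite{Hum} for background.

\begin{enumerate}[label={\rm(F\arabic*)},leftmargin=3em]
\item If $M$ is a $\g$-module and $(\nu,\alpha)>0$, then $e_\alpha e_{-\alpha}$ is invertible on $M(\nu)$. So $e_{-\alpha}$ is injective on $M(\nu)$, and $e_\alpha M(\nu-\alpha)=M(\nu)$. The operator $\kappa_\alpha$ is diagonalizable with nonnegative eigenvalues and has the same kernel as $e_\alpha$.
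\item A dominant weight $\theta$ occurs in $L(\xi)$ if and only if $\xi-\theta\in\N\Pi$. Hence $L_\bl$ has the same weights as its summand $L(\xi)$.
\item The subspace of $L(\lambda)$ killed by $\uu_J$ is the sum of the weight spaces with weights in $\lambda-\N J$. It is the irreducible $\g_J$-module of highest weight $\lambda_J$.
\item An ideal of $\n$ that contains $e_\delta$ for all $\delta\in\Pi\setminus J$ contains $\uu_J$.
\end{enumerate}

Each $L(\lambda)$ has a positive definite Hermitian form with $e_\alpha^*=e_{-\alpha}$. Therefore $L_\bl(\theta)$ is completely reducible over each $\HH_i$, and it is irreducible if all its endomorphisms are scalars.

For $a\ne b$ put $P_\alpha^{ab}=e_\alpha^{(a)}e_{-\alpha}^{(b)}$. Up to nonzero scalars, these are the components of $\Delta(\Lambda)$ of nonzero weight under $\operatorname{ad}\h^r$. Hence they lie in $\HH_1$. Since each $\Lambda^{(a)}$ is a scalar on $L_\bl$, the image of $\HH_1$ in $\End L_\bl$ is generated by $\h^r$ and the $P_\alpha^{ab}$.

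\begin{lem}\label{lem:roots}
Let $K\subseteq\Pi$ be connected.
\begin{enumerate}
\item If $0\ne\nu\in\R K$, then the roots in $R_K$ not orthogonal to $\nu$ span $\R K$.
\item Let $\alpha\in R_K$ and $\beta\in R$ satisfy $(\alpha,\beta)=0$ and $[\g_K,e_\beta]\ne0$. Then some $\gamma\in R_K$ satisfies $\beta+\gamma\in R$, $(\gamma,\beta)\le0$ and $(\gamma,\alpha)<0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): A root $\delta\in R_K$ lies in this span, or else its reflection $s_\delta$ fixes $\nu$. In both cases $s_\delta$ preserves the span. The Weyl group of $R_K$ is irreducible on $\R K$.

(ii): If $\beta\not\perp K$, then (i) gives $\gamma\in R_K$ with $(\gamma,\alpha)\ne0$ and $(\gamma,\beta)<0$. As $\gamma\ne-\beta$, the sum $\beta+\gamma$ is a root. If $\beta\perp K$, then $\{\gamma\in R_K\mid\beta+\gamma\in R\}$ is nonempty and stable under the Weyl group of $R_K$, so it contains some $\gamma$ with $(\gamma,\alpha)\ne0$. In both cases replace $\gamma$ by $s_\alpha\gamma$ if necessary.
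\end{proof}

Let $U(\g)^\h$ denote the centralizer of $\h$ in $U(\g)$.

\begin{lem}\label{lem:gen}
For every $\g$-module $M$ the image of $U(\g)^\h$ in $\End M(\theta)$ is generated by the $\kappa_\alpha$ and the triangles.
\end{lem}
\begin{proof}
We use induction on the degree. It suffices to treat a word $u=e_{\alpha_1}\cdots e_{\alpha_d}$ of weight zero with $d\ge4$, and we may permute its letters. Since $\sum_j(\alpha_1,\alpha_j)=0$, some $\alpha_1+\alpha_j$ lies in $R\cup\{0\}$. So we may assume that $u=u_1u_2$, where both words have length at most $d-2$ and $u_2$ has weight $\beta\in R\cup\{0\}$. Interchanging $u_1$ and $u_2$ if necessary, we have $(\theta,\beta)\ge0$. If $\beta=0$ we are done. Otherwise (F1) and the Cayley--Hamilton theorem give a polynomial $p$ with $e_\beta\, p(\kappa_\beta)e_{-\beta}=1$ on $M(\theta+\beta)$. Then
$$
u=(u_1e_\beta)\,p(\kappa_\beta)\,(e_{-\beta}u_2)\quad\hbox{on }M(\theta),
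$$
and the two outer factors are words of weight zero and length less than $d$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $M,M'$ be $\g$-modules. A linear map $\phi:M(\theta)\to M'(\theta)$ that commutes with the $\kappa_\alpha$ and the triangles extends to a $\g$-module homomorphism $\Phi:M\to M'$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:gen} for $M\oplus M'$, the graph $\Gamma$ of $\phi$ is stable under $U(\g)^\h$. Hence $N=U(\g)\Gamma$ has $N(\theta)=\Gamma$. The module $N\cap M'$ is a direct summand of $N$, so it is generated by its $\theta$-weight space $\Gamma\cap M'=0$. Thus $N$ is the graph of a homomorphism $U(\g)M(\theta)\to M'$. Extend it by zero on a complement.
\end{proof}

\begin{lem}\label{lem:red}
It suffices to prove Theorems \ref{thm:irr} and \ref{thm:iso} under the assumption
\begin{equation}\label{star}
\hbox{$\g$ is simple and $S=\Pi$}.
\end{equation}
In Theorem \ref{thm:iso} one may also assume that $\mu_1+\cdots+\mu_r=\xi$.
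\end{lem}
\begin{proof}
Exchanges preserve $\xi$. If $L_\bl(\theta)\cong L_\bmu(\theta)$, then Lemma \ref{lem:ext} and (F2) embed $L(\xi)$ in $L_\bmu$. By symmetry $\sum_a\mu_a=\xi$. This gives the last assertion.

Every $\h^r$-weight $(\nu_1,\dots,\nu_r)$ of $L_\bl(\theta)$ has $\lambda_a-\nu_a\in\N S$. By (F3),
\begin{equation}\label{factor}
L_\bl(\theta)=\bigotimes_I L_{\bl_I}(\theta_I),
\end{equation}
where $I$ runs over the components of $S$ and the $I$th factor is formed for $\g_I$. Each factor satisfies (\ref{star}). The image of $\HH_i$ contains the images of the corresponding algebras for all $\g_I$. This reduces Theorem \ref{thm:irr} to the factors.

If $h\in\h$ is annihilated by $S$, then $h^{(a)}$ acts on (\ref{factor}) as $\lambda_a(h)$. A word of weight zero that is not in $U(\g_S)$ has a letter in $\uu_S$, and this letter kills $L_\bl(\theta)$. Move it to the right. We find that $\kappa_\alpha$ with $\alpha\notin R_S$ acts as a scalar, and that a triangle outside $U(\g_S)$ acts as a linear combination of the $\kappa_\alpha$. These scalars and coefficients are the same for $\bl$ and $\bmu$. Given the irreducibility of the factors, we conclude that $L_\bl(\theta)\cong L_\bmu(\theta)$ if and only if $\lambda_a-\mu_a\in\R S$ for all $a$ and $L_{\bl_I}(\theta_I)\cong L_{\bmu_I}(\theta_I)$ for all $I$.
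\end{proof}

For dominant $\theta$ let $\Pi_\theta=\{\alpha\in\Pi\mid(\theta,\alpha)=0\}$. A root orthogonal to $\theta$ lies in $R_K$ for a component $K$ of $\Pi_\theta$. For such $K$ let $\partial K$ be the set of vertices outside $K$ adjacent to $K$, and put
$$
\m_K=[\g_K,\uu_{\Pi\setminus\partial K}].
$$
This space is stable under $\operatorname{ad}\g_K$. It is spanned by root vectors $e_\beta$, each of which satisfies $(\theta,\beta)>0$ and $[\g_K,e_\beta]\ne0$.

\begin{lem}\label{lem:face}
Assume {\rm(\ref{star})} and $\theta\ne0$. Let $K$ be a component of $\Pi_\theta$. Suppose that $z\in L_\bl(\theta)$ is killed by $\m_K$ and that the $\h^r$-weights occurring in $z$ are congruent modulo $(\Z K)^r$. Then $z=0$.
\end{lem}
\begin{proof}
Put $J=\Pi\setminus\partial K$, so that $J\ne\Pi$. The Lie algebra generated by $\m_K$ contains $e_\delta$ for $\delta\in\partial K$. It is normalized by $\g_J$, because $\g_K$ is an ideal of $\g_J$. So it is an ideal of $\n$, and (F4) gives $\uu_Jz=0$.

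Write $z=\sum_\chi z_\chi$ as a sum of $\h^r$-weight vectors and let $e_\beta\in\uu_J$. Since $\beta\notin\Z K$, the terms $e_\beta^{(a)}z_\chi$ of $e_\beta z$ lie in distinct $\h^r$-weight spaces. Hence they all vanish. If $z\ne0$, then (F3) gives $S\subseteq J$, a contradiction.
\end{proof}

\section{Vector operators}\label{s:vector}

Let $M,M'$ be $\g$-modules. A \emph{vector operator} is a linear map $\Psi:\g\to\operatorname{Hom}(M,M')$ with $[x,\Psi(y)]=\Psi([x,y])$ for all $x,y\in\g$. In this section $\theta$ is dominant and $\Psi$ is a vector operator with
\begin{equation}\label{Psih}
\Psi(\h)M(\theta)=0.
\end{equation}
Fix $v\in M(\theta)$ and define
$$
\omega(x,y)=x\Psi(y)v-\Psi(x)yv=x\Psi(y)v-y\Psi(x)v-\Psi([x,y])v.
$$
The second expression shows that $\omega$ is the coboundary of the cochain $x\mapsto\Psi(x)v$. Hence $\omega$ is alternating and
\begin{equation}\label{cocycle}
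\sum_{\rm cyclic}x\,\omega(y,z)=\sum_{\rm cyclic}\omega([x,y],z).
\end{equation}

\begin{lem}\label{lem:WE}
Let $\alpha,\beta\in R$.
\begin{enumerate}
\item If $\alpha+\beta\in R\cup\{0\}$ and $(\theta,\alpha+\beta)\ge0$, then $\omega(e_\alpha,e_\beta)=0$.
\item If $(\theta,\alpha)>0$, then $\Psi(e_\alpha)v=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $e,f,h$ for $e_\alpha,e_{-\alpha},h_\alpha$. By (\ref{Psih}) the operator
$$
Q=f\Psi(e)-\Psi(f)e=\tfrac12[\Psi(h),fe]
$$
vanishes on $M(\theta)$. This is (i) for $\alpha+\beta=0$. Next,
$$
[fe,Q]=fh\Psi(e)+\Psi(f)he-2f\Psi(h)e.
$$
Apply this to $v$ and use $Qv=0$ and $\Psi(h)ev=2\Psi(e)v$. We get $0=2\theta(h)f\Psi(e)v$. Now (ii) follows from (F1).

Finally let $\gamma=-\alpha-\beta\in R$. For every $x\in\h$, expanding $[\Psi(x),e_\gamma e_\alpha e_\beta]v=0$ gives
$$
\gamma(x)\Psi(e_\gamma)e_\alpha e_\beta v+\alpha(x)e_\gamma\Psi(e_\alpha)e_\beta v+\beta(x)e_\gamma e_\alpha\Psi(e_\beta)v=0.
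$$
As $\alpha$ and $\beta$ are linearly independent, the vectors multiplying $\gamma(x),\alpha(x),\beta(x)$ are equal. Thus $e_\gamma\omega(e_\alpha,e_\beta)=0$. By (F1) the map $e_\gamma$ is injective on $M'(\theta-\gamma)$, and (i) follows.
\end{proof}

\begin{prop}\label{prop:vector}
Let $K$ be a component of $\Pi_\theta$. Let $\{x_i\},\{x^i\}$ be dual bases of $\g_K$ and put $\Lambda_K=\sum_ix_ix^i$. There exists $w\in M'$ with $\Psi(x)v=xw$ for all $x\in\g_K$. Moreover $\m_K$ kills the vector
$$
\sum_ix_i\Psi(x^i)v=\Lambda_Kw.
$$
\end{prop}
\begin{proof}
We claim that $\omega(x,y)=0$ for all $x\in\g_K$ and $y\in\g_K+\m_K$. We may take $x,y$ to be weight vectors. If one of them lies in $\h\cap\g_K$, the claim follows from (\ref{Psih}) and $\theta\perp K$. Together with Lemma \ref{lem:WE}(i), this settles all cases in which the weights of $x$ and $y$ add up to an element of $R\cup\{0\}$.

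In the remaining cases $x=e_\alpha$ and $y=e_\beta$ with $(\alpha,\beta)\ge0$. Put $\gamma=-\alpha$ if $(\alpha,\beta)>0$. Otherwise take $\gamma$ from Lemma \ref{lem:roots}(ii). In both cases
$$
\alpha+\gamma,\ \beta+\gamma,\ \alpha+\beta+\gamma\in R\cup\{0\},\qquad(\theta+\alpha+\beta,\gamma)<0.
$$
So (\ref{cocycle}) for $e_\gamma,e_\alpha,e_\beta$ reduces to $e_\gamma\omega(e_\alpha,e_\beta)=0$. The claim follows from (F1).

By the claim, $x\mapsto\Psi(x)v$ is a $1$-cocycle on $\g_K$. Whitehead's lemma $H^1(\g_K,M')=0$ provides $w$. Let $x\in\g_K$ and $y\in\m_K$. Lemma \ref{lem:WE}(ii) gives $\Psi(y)v=\Psi([x,y])v=0$, so $\omega(x,y)=0$ reads $yxw=0$. The subspace of $M'$ killed by $\m_K$ is stable under $\g_K$ and contains $\g_Kw$. Hence it contains $\Lambda_Kw$.
\end{proof}

\section{Proofs for Theorems \ref{thm:irr}(i) and \ref{thm:iso}}\label{s:H3}

Assume (\ref{star}) and $\sum_a\mu_a=\xi$. Put $V=L_\bl$ and $V'=L_\bmu$. Let $\phi:V(\theta)\to V'(\theta)$ be an $\HH_3$-module homomorphism, and let $\Phi:V\to V'$ be any $\g$-module homomorphism extending it. The formula
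$$
\Psi_a(x)=x^{(a)}\Phi-\Phi x^{(a)}\qquad(x\in\g)
$$
defines vector operators satisfying (\ref{Psih}). Let $c(\lambda)$ be the eigenvalue of $\Lambda$ on $L(\lambda)$ and put $\eta_a=c(\mu_a)-c(\lambda_a)$. On any $\g$-module let $G$ be the operator that equals $\Lambda^{-1}$ on the nontrivial isotypic components and $0$ on the invariants.

\begin{lem}\label{lem:Psi}
For $1\le a\le r$ the following hold:
\begin{enumerate}
\item If $\theta\ne0$, then $\Psi_a(\bb)V(\theta)=0$.
\item If $\theta=0$, then $\Psi_a(x)=\eta_a\,xG\Phi$ for all $x\in\g$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be a component of $\Pi_\theta$ and let $v\in V(\theta)$ be an $\h^r$-weight vector. Take $w$ from Proposition \ref{prop:vector} for $\Psi_a$. The element $\sum_i\Delta(x_i)(x^i)^{(a)}-\Lambda_K^{(a)}$ is a combination of the $P^{ab}_\alpha$ and of products of elements of $\h^r$. So it commutes with $\phi$, and
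\begin{equation}\label{Kw}
\Lambda_Kw=\bigl(\Lambda_K^{(a)}\phi-\phi\Lambda_K^{(a)}\bigr)v.
\end{equation}

(i): The vector (\ref{Kw}) lies in a single $\h^r$-weight space and is killed by $\m_K$. It is zero by Lemma \ref{lem:face}. Hence $w$ is $\g_K$-invariant and $\Psi_a(\g_K)v=0$. The positive roots not orthogonal to $\theta$ are covered by Lemma \ref{lem:WE}(ii).

(ii): Here $K=\Pi$, and (\ref{Kw}) says that $\Lambda w=\eta_a\phi v$. Thus $\Psi_a(x)v=xw=xG\Lambda w=\eta_axG\Phi v$. The difference of the two sides of (ii) is a vector operator, so the common kernel of its values is a submodule of $V$. This submodule contains $V(0)$, which generates $V$ by (F2).
\end{proof}

\begin{lem}\label{lem:top}
Suppose that $\phi\ne0$ and $\Psi_a(\bb)V(\theta)=0$ for all $a$. Then $\Phi V(\xi)\ne0$ and $\bl=\bmu$.
\end{lem}
\begin{proof}
Let $V^+$ be the sum of the $V(\nu)$ with $\nu\in\theta+\N\Pi$. If such a $\nu$ differs from $\theta$, then $(\nu,\nu-\theta)>0$. So $(\nu,\alpha)>0$ for some simple root $\alpha$ occurring in $\nu-\theta$. By (F1) and induction, $V^+=U(\n)V(\theta)$.

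The common kernel of $\Psi_a(\bb)$ is stable under $\n$, so it contains $V^+$. Thus $\Phi$ commutes on $V^+$ with the action of $\bb$ in every factor. The nonzero space $\Phi V^+$ is stable under these actions, so it contains the highest weight line $V'(\xi)$. Hence $\Phi V(\xi)=V'(\xi)$. Comparing the $\h^r$-weights of these lines gives $\bl=\bmu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}(i)]
Let $\bl=\bmu$, so that all $\eta_a$ vanish. Subtract the same scalar from $\phi$ and $\Phi$ so that $\Phi V(\xi)=0$. Then $\phi=0$ by Lemmas \ref{lem:Psi} and \ref{lem:top}. So every endomorphism of $V(\theta)$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
For $\theta\ne0$ the assertion follows from Lemmas \ref{lem:Psi}(i) and \ref{lem:top}. Let $\theta=0$.

If $\bl$ has only one nonzero term, then $V(0)=L(\xi)(0)$ and $\h^r$ acts as zero. So the position of that term does not matter. Suppose that $\g=\sll_2$ and that exactly $\lambda_a$ and $\lambda_b$ are nonzero. Compose the interchange of these two factors with a representative of the Weyl reflection. On the zero weight space this map commutes with $\Delta(\Lambda)$ and carries $H^{(a)}$ to $-H^{(b)}=H^{(a)}$. So every exchange gives an isomorphism.

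Conversely let $\phi$ be an isomorphism with $\bl\ne\bmu$. Every constituent of $V$ and $V'$ has the weight zero, so $\Phi$ is an isomorphism. By Lemma \ref{lem:Psi}(ii),
\begin{equation}\label{conj}
\Phi^{-1}x^{(a)}\Phi=x^{(a)}+\eta_a\,xG.
\end{equation}
On $V(\xi)$ this gives $\mu_a=\lambda_a+\eta_a\xi/c(\xi)$. Hence the $\eta_a$ have sum zero and are not all zero. Choose $b$ with $\eta_b<0$. Then $\lambda_b=\mu_b+t\xi$ with $t>0$.

Suppose that $\lambda_a\ne0$ for some $a\ne b$. Let $\alpha$ be any root with $(\lambda_a,\alpha)>0$. Then $(\lambda_b,\alpha)>0$ as well, so $P_\alpha^{ab}$ is nonzero on $e_{-\alpha}^{(a)}V(\xi)\subseteq V(\nu)$, where $\nu=\xi-\alpha$. We have $\nu\ne0$. Indeed, otherwise $\lambda_b(h_\alpha)=1$, which forces $t=\frac12$ and $\lambda_b-\mu_b=\alpha/2$. But $\lambda_b-\mu_b\in\Z\Pi$, because $V(0)$ and $V'(0)$ have the same $\h^r$-weights.

Let $\ell$ be the nonzero functional $(\eta_1\nu,\dots,\eta_r\nu)$ on $\h^r$. By (\ref{conj}) the operators $y+\ell(y)\Lambda^{-1}$ with $y\in\h^r$ commute with each other on $V(\nu)$. So every $y\in\ker\ell$ commutes there with $\Lambda$, and hence with its weight component $P_\alpha^{ab}$. Therefore the $\h^r$-weight of $P_\alpha^{ab}$ is proportional to $\ell$. It follows that $\xi\in\R\alpha$ and that $\eta_c\ne0$ exactly for $c\in\{a,b\}$.

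Since $\alpha$ was arbitrary, Lemma \ref{lem:roots}(i) gives $\g=\sll_2$. Since $a$ was arbitrary, $\lambda_c=\mu_c=0$ for $c\notin\{a,b\}$. The equations $\lambda_a+\lambda_b=\mu_a+\mu_b$ and $c(\lambda_a)+c(\lambda_b)=c(\mu_a)+c(\mu_b)$ now give $\mu_a=\lambda_b$ and $\mu_b=\lambda_a$. This is an exchange.

The same argument applies to $\phi^{-1}$ if $\bmu$ has at least two nonzero terms. In the remaining case each tuple has the single nonzero term $\xi$, which is again an exchange.
\end{proof}

\section{Proof for Theorem \ref{thm:irr}(ii)}\label{s:H2}

Reordering a triangle changes it by a linear combination of the $\kappa_\alpha$. We use this without further mention.

\begin{lem}\label{lem:rank2}
Let $M$ be a $\g$-module and let $\mathcal A\subseteq\End M(\theta)$ be generated by the $\kappa_\alpha$. A triangle whose roots are not all orthogonal to $\theta$ acts on $M(\theta)$ as an element of $\mathcal A$.
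\end{lem}
\begin{proof}
We compute in the symmetric algebra of $\g$ with its Poisson bracket. Let $\sigma$ be the symmetrization map to $U(\g)$. For $p$ of weight zero write $p\equiv0$ if $\sigma(p)$ acts as an element of $\mathcal A$. This holds when $\deg p\le2$.

The antipode acts on symmetrized elements of degree $d$ as $(-1)^d$. So if $p,q$ are homogeneous of degrees $i,j$, then $\sigma(p)\sigma(q)+\sigma(q)\sigma(p)-2\sigma(pq)$ has degree at most $i+j-2$, and $[\sigma(p),\sigma(q)]-\sigma\{p,q\}$ has degree at most $i+j-3$. Put $k_\alpha=e_\alpha e_{-\alpha}$. We obtain three rules for homogeneous elements of weight zero:
\begin{itemize}
\item a product of two quadratic elements is $\equiv0$;
\item $hp\equiv\theta(h)p$ for $h\in\h$ and cubic $p$;
\item $\{k_\alpha,p\}\equiv0$ if $p\equiv0$ and $\deg p\le3$.
\end{itemize}

The roots in the plane of the given triangle form a system of type $A_2$, $B_2$ or $G_2$, and we work inside it. All roots of $A_2$ count as long. Let $\tau$ be the Chevalley involution, which sends $e_\alpha$ to $-e_{-\alpha}$. Call $p$ \emph{good} if $p\equiv0$ and $\tau p\equiv0$.

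Let $t=e_\alpha e_\beta e_\gamma$ be a triangle. The bracket $\{k_\alpha,k_\beta\}$ is a nonzero multiple of $t+\tau t$, plus a multiple of $t'+\tau t'$ with $t'=e_\alpha e_{-\beta}e_{\beta-\alpha}$ if $\beta-\alpha$ is a root. The second term is absent if $\alpha$ is long. If $\alpha,\beta,\gamma$ are all short, then $\beta-\alpha$ is long. Hence $t+\tau t\equiv0$ for every triangle.

Put $q_\alpha(t)=e_\alpha^2\{e_{-\alpha},e_\beta e_\gamma\}$. Then
$$
\{k_\alpha,t\}=k_\alpha\{e_\alpha,e_\beta e_\gamma\}-h_\alpha t+q_\alpha(t).
$$
This identity and its image under $\tau$ give
$$
\{k_\alpha,t\}\equiv-\theta(h_\alpha)t+q_\alpha(t),\qquad
\{k_\alpha,\tau t\}\equiv\theta(h_\alpha)\tau t+\tau q_\alpha(t).
$$
Since $t+\tau t\equiv0$, we deduce:
\begin{enumerate}[label={\rm(\alph*)}]
\item If $t$ is good, then $q_\alpha(t)$ is good.
\item If $q_\alpha(t)$ is good and $(\theta,\alpha)\ne0$, then $t$ is good.
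\end{enumerate}
For long $\alpha$ we have $q_\alpha(t)=0$. So a triangle is good if it has a long root not orthogonal to $\theta$. This settles $A_2$, and also the triangles of $G_2$ with three long roots.

In type $B_2$ write $t=e_{\e_1}e_{\e_2}e_{-\e_1-\e_2}$ with $\e_1,\e_2$ short. We may assume that $\theta\perp\e_1+\e_2$. Then $\theta$ is orthogonal to neither $\e_1$ nor $\e_2-\e_1$. So $t'=e_{\e_1}e_{-\e_2}e_{\e_2-\e_1}$ is good. Both $q_{\e_1}(t)$ and $q_{\e_1}(t')$ are nonzero multiples of $e_{\e_1}^2e_{\e_2-\e_1}e_{-\e_1-\e_2}$. Hence $t$ is good by (a) and (b).

In type $G_2$ let the short roots be $\pm\e_i$ with $\e_1+\e_2+\e_3=0$. Up to sign, the remaining triangles are $s=e_{\e_1}e_{\e_2}e_{\e_3}$, $\tau s$, and $t_{ij}=e_{\e_i}e_{-\e_j}e_{\e_j-\e_i}$. For $\{i,j,k\}=\{1,2,3\}$ put $p_{ij}=e_{\e_i}^2e_{\e_k}e_{\e_j-\e_i}$. Then $q_{\e_i}(t_{ij})$ is a nonzero multiple of $p_{ij}$, and $q_{\e_i}(s)$ is a combination of $p_{ij}$ and $p_{ik}$ with both coefficients nonzero.

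Choose the numbering so that $\theta$ is orthogonal to none of $\e_3$, $\e_3-\e_1$, $\e_3-\e_2$. Then $t_{31},t_{32},t_{13},t_{23}$ are good. By (a), so are $p_{31},p_{32},p_{13}$. By (b) with $\alpha=\e_3$, the triangle $s$ is good. By (a) with $\alpha=\e_1$, so is $p_{12}$. Finally $\theta$ is not orthogonal to both $\e_1$ and $\e_2-\e_1$. So $t_{12}$ is good by (b), and so is $t_{21}=-\tau t_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}(ii)]
We may assume (\ref{star}) and $\theta\ne0$, since $\HH_2=\HH_3$ for $\sll_2$. Put $V=L_\bl$ and let $\phi\in\End V(\theta)$ commute with $\HH_2$. By part (i) it suffices to show that $\phi$ commutes with every triangle $t=e_{\alpha_1}e_{\alpha_2}e_{\alpha_3}$. By Lemma \ref{lem:rank2} we may assume that all $\alpha_i$ lie in $R_K$ for a component $K$ of $\Pi_\theta$. The commutator $Y=[t,\phi]$ does not depend on the order of the letters of $t$. It shifts $\h^r$-weights by elements of $(\Z K)^r$. By Lemma \ref{lem:face} it is enough to prove that $e_\beta Y=0$ for $e_\beta\in\m_K$.

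For a root $\beta$ with $(\theta,\beta)>0$, (F1) gives a unique $\phi_\beta\in\End V(\theta+\beta)$ with $\phi_\beta e_\beta=e_\beta\phi$. It also satisfies $e_{-\beta}\phi_\beta=\phi e_{-\beta}$. If $\alpha\in R_K$ and $\beta+\alpha\in R$, then $\phi$ commutes with $e_{-\beta-\alpha}e_\alpha e_\beta$ by Lemma \ref{lem:rank2}. By (F1) this gives
\begin{equation}\label{step}
\phi_{\beta+\alpha}e_\alpha=e_\alpha\phi_\beta.
\end{equation}

\emph{Case 1: $(\theta,\beta)>0$ and $\beta+\alpha_i\in R$ for some $i$.}
Let $i$ be any such index and let $j,k$ be the other two. Since $[[e_{\alpha_j},e_{\alpha_k}],e_{\beta+\alpha_i}]\ne0$, one of $\beta+\alpha_i+\alpha_j$ and $\beta+\alpha_i+\alpha_k$ is a root. By (\ref{step}), one of the two products of $e_{\alpha_j}$ and $e_{\alpha_k}$ intertwines $\phi_{\beta+\alpha_i}$ with $\phi_\beta$. So does the other, as they differ by a multiple of $e_{-\alpha_i}$. Order $t$ so that one such $e_{\alpha_i}$ is its last letter. Then $t$ commutes with $\phi_\beta$.

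Now move $e_\beta$ to the right in $e_\beta t$. We get a combination of terms $ue_{\beta'}$, where $\beta'$ is a root and $u$ is a subword of $t$ of weight $\beta-\beta'$. By (\ref{step}) and the preceding paragraph, each $u$ intertwines $\phi_{\beta'}$ with $\phi_\beta$. Hence $e_\beta t\phi=\phi_\beta e_\beta t=e_\beta\phi t$, that is, $e_\beta Y=0$.

\emph{Case 2: $e_\beta\in\m_K$ and no $\beta+\alpha_i$ is a root.}
The numbers $(\beta,\alpha_i)$ are nonnegative with sum zero, so they vanish. Hence $e_{\pm\beta}$ commute with all $e_{\pm\alpha_i}$, and $\kappa_\beta$ commutes with $Y$. Let $\gamma\in R_K$ satisfy $\beta+\gamma\in R$ and $(\gamma,\alpha_1)\ne0$. Case 1 applies to $\beta+\gamma$, and also to $2\beta+\gamma$ if this is a root. Therefore
$$
0=e_{\beta+\gamma}Y\kappa_\beta=e_{\beta+\gamma}e_{-\beta}e_\beta Y=[e_{\beta+\gamma},e_{-\beta}]\,e_\beta Y,
$$
so that $e_\gamma e_\beta Y=0$. Take $\gamma$ from Lemma \ref{lem:roots}(ii) with $\alpha=\alpha_1$. If $(\gamma,\beta)<0$, then $e_\beta Y=0$ by (F1).

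If $(\gamma,\beta)=0$, then $\gamma$ is short and $\gamma\ne\pm\alpha_1$, so $s_{\alpha_1}\gamma=\gamma+\alpha_1$. The computation above applies to $-\gamma$ and $\gamma+\alpha_1$. Taking the bracket of their root vectors gives $e_{\alpha_1}e_\beta Y=0$. Thus $\kappa_{\alpha_1}$ kills the image of $\kappa_\beta Y=Y\kappa_\beta$. On the other hand, the images of $t$ and $Y$ lie in the $\phi$-stable space $e_{\alpha_1}V(\theta-\alpha_1)=\kappa_{\alpha_1}V(\theta)$. Since $\kappa_{\alpha_1}$ is diagonalizable, $\kappa_\beta Y=0$. Hence $e_\beta Y=0$.
\end{proof}

\section{Proof for Theorem \ref{thm:irr}(iii)}\label{s:H1}

Since $\HH_1=\HH_3$ for $\sll_2$, we may assume that (\ref{star}) holds, that $\theta\ne0$, and that at least two $\lambda_a$ are nonzero. Put $V=L_\bl$. Let $\mathcal E$ be the commutant of $\HH_1$ on $V(\theta)$, which is a semisimple algebra. We have
\begin{equation}\label{kappa}
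\Delta(\kappa_\beta)=\sum_a\kappa_\beta^{(a)}+\sum_{a\ne b}P_\beta^{ab}.
\end{equation}
Hence for $\phi\in\mathcal E$ the operator $[\kappa_\beta,\phi]$ commutes with $\h^r$. It also commutes with $\Lambda$. So $\operatorname{ad}\kappa_\beta$ is a derivation of $\mathcal E$, and it is inner. Thus the center of $\mathcal E$ commutes with $\HH_2$, and it is $\C$ by Theorem \ref{thm:irr}(ii). We can therefore write
$$
V(\theta)=W\otimes Z,\qquad\kappa_\beta=y_\beta\otimes1+1\otimes z_\beta,
$$
where $\HH_1$ acts as $\End W\otimes1$ and $\mathcal E=1\otimes\End Z$. The $z_\beta$ are diagonalizable and act irreducibly on $Z$. It suffices to prove that they commute, for then $\dim Z=1$.

Call a root $\beta$ \emph{active} if some $P_\beta^{ab}$ is nonzero on $V(\theta)$. Call it \emph{free} if both $\theta+\beta$ and $\theta-\beta$ are weights of $V$. Both properties are invariant under $\beta\mapsto-\beta$ and under the stabilizer of $\theta$ in the Weyl group. Active roots are free. The operators $z_\beta$ and $z_{-\beta}$ differ by a scalar, and they are scalars if $\beta$ is not free. Let $\mathfrak s_\beta\cong\sll_2$ be generated by $e_{\pm\beta}$.

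\begin{lem}\label{lem:active}
Active roots exist, and $z_\beta$ is a scalar for every active root $\beta$.
\end{lem}
\begin{proof}
Let $\lambda_a,\lambda_b$ be nonzero with $a\ne b$. Take a shortest path $\delta_1,\dots,\delta_l$ in $\Pi$ with $(\lambda_a,\delta_1)>0$ and $(\lambda_b,\delta_l)>0$, and put $\delta=\sum_i\delta_i$. In $L(\lambda_a)\otimes L(\lambda_b)$ the weight $\lambda_a+\lambda_b-\delta$ has multiplicity $l+1$. Each of the $l$ weights $\lambda_a+\lambda_b-\delta+\delta_i$ has multiplicity one. So there is a highest weight vector of weight $\lambda_a+\lambda_b-\delta$, and $V$ has a summand $L(\xi-\delta)$. As $S=\Pi$, the weight $\theta$ occurs in this summand and in $L(\xi)$. Thus $\Lambda$ is not a scalar on $V(\theta)$ and $\dim W>1$. Since $\h^r$ is commutative, some root is active.

Let $\beta$ be active with $j=\theta(h_\beta)\ge0$. Let $\mathcal B$ be generated by $\kappa_\beta$ and the $h_\beta^{(a)}$. By Theorem \ref{thm:irr}(i) for $\mathfrak s_\beta$, the space $V(\theta)$ is a direct sum of irreducible $\mathcal B$-modules $(L_{m_1}\otimes\cdots\otimes L_{m_r})(j)$. If such a module has dimension at least two, then the two largest eigenvalues of $\kappa_\beta$ on it are
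$$
\tfrac14\bigl(m(m+2)-j(j+2)\bigr),\qquad\tfrac14\bigl(m(m-2)-j(j+2)\bigr),
$$
where $m=\sum_am_a$. Their difference is $m$, so it determines both.

As $\beta$ is active, $W$ has a subspace $W'$ of dimension at least two that is irreducible under $y_\beta$ and the $h_\beta^{(a)}$. For each eigenvector $\zeta$ of $z_\beta$ the $\mathcal B$-module $W'\otimes\zeta$ is irreducible. The spectrum of $\kappa_\beta$ on it is that of $y_\beta$ on $W'$, translated by the eigenvalue of $\zeta$. By the preceding paragraph this eigenvalue does not depend on $\zeta$.
\end{proof}

\begin{lem}\label{lem:inactive}
Let $\gamma$ be free and not active, and let $\delta$ be active with $(\gamma,\delta)\ne0$. Suppose that the $\gamma$-string through $\delta$ has $m+1$ roots. Then $z_\gamma$ is a scalar and $|\theta(h_\gamma)|\le m-2$.
\end{lem}
\begin{proof}
We may assume that $\theta(h_\gamma)\ge0$. By (\ref{kappa}) we have $\kappa_\gamma\in\mathcal E$, and $\kappa_\gamma\ne0$ on $V(\theta)$ by (F1). Consider a nonzero $\h^r$-weight space $N=\bigotimes_aL(\lambda_a)(\nu_a)$ of $V(\theta)$. It has the form $W'\otimes Z$. So $\kappa_\gamma$ and $\kappa_{-\gamma}=\kappa_\gamma+\theta(h_\gamma)$ are both nonzero on $N$. Hence $e_\gamma$ is nonzero on some factor of $N$, and so is $e_{-\gamma}$. As $\gamma$ is not active, all factors of $N$ but one consist of $\mathfrak s_\gamma$-invariants.

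Choose $N,a,b$ with $P_\delta^{ab}N\ne0$. Since $P_\delta^{ab}=P_{-\delta}^{ba}$, we may assume that the $b$th factor of $N$ consists of invariants. Its image under $e_{-\delta}$ lies in the $L_m$-isotypic component for $\mathfrak s_\gamma$, and $m\ge1$. So in the weight space containing $P_\delta^{ab}N$, all factors other than the $b$th consist of invariants. Thus $P_\delta^{ab}N$ lies in the $L_m$-isotypic component of $V$. This subspace also has the form $W''\otimes Z$. Therefore $\kappa_\gamma$ is a scalar on $V(\theta)$, and all of $V(\theta)$ lies in that component. Since $e_\gamma V(\theta)\ne0$, we get $\theta(h_\gamma)\le m-2$.
\end{proof}

\begin{lem}\label{lem:free}
The free roots generate the lattice $\Z\Pi$.
\end{lem}
\begin{proof}
Suppose that the lattice $Q$ they generate misses a simple root $\delta$. For a positive root $\gamma$, if $\theta+\gamma$ is a weight then so is $\theta-\gamma$. So for positive $\gamma\notin Q$ every $e_\gamma^{(a)}$ kills $V(\theta)$. The Lie algebra generated by these $e_\gamma$ is an ideal of $\n$ containing $e_\delta$. By (F4) and (F3) we get $\delta\notin S$, a contradiction.
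\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}(iii)]
Let $\mathcal F\ne0$ be the real span of the active roots. By Lemmas \ref{lem:active} and \ref{lem:inactive}, $z_\gamma$ is a scalar unless $\gamma$ is free and lies in $\mathcal F^\perp$. If $\dim\mathcal F^\perp\le1$ we are done.

Otherwise $\g$ has rank at least three, so root strings have at most three roots. Let $\gamma$ be free, not active, and not in $\mathcal F^\perp$. Lemma \ref{lem:inactive} gives $\theta(h_\gamma)=0$. Then $s_\gamma$ preserves $\mathcal F$, so $\gamma\in\mathcal F$. Thus all free roots lie in $\mathcal F\cup\mathcal F^\perp$. By Lemma \ref{lem:free}, the root lattice is the sum of its intersections with $\mathcal F$ and $\mathcal F^\perp$. The short roots are its shortest nonzero vectors, so they lie in $\mathcal F\cup\mathcal F^\perp$. They span $\R\Pi$, and they form an irreducible root system except in type $B_n$. Hence $\g$ has type $B_n$.

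Use the standard coordinates, with short roots $\pm\e_i$. The coefficients of $\xi-\theta$ in the simple roots are $c_i=\sum_{j\le i}(\xi_j-\theta_j)\ge1$. By (F2), a vector in $\xi+\Z^n$ is a weight of $V$ if and only if, for each $i$, the sum of the $i$ largest absolute values of its coordinates is at most $\xi_1+\cdots+\xi_i$.

Let $p$ be any index such that exactly one of $\e_p,\e_{p+1}$ lies in $\mathcal F$, and put $\gamma=\e_p-\e_{p+1}$. Then $\gamma$ is not free, so $\theta+\gamma$ is not a weight. Also $\theta_p>\theta_{p+1}$, since $s_\gamma$ does not preserve $\mathcal F$. If $\theta_{p+1}>0$, passing from $\theta$ to $\theta+\gamma$ raises each of the above sums by at most one, and $\theta+\gamma$ would be a weight. Hence $\theta_{p+1}=0$, which shows that $p$ is unique. The sums now rise by at most one for $i\le p$ and by two for $i>p$. So $c_i=1$ for some $i>p$. Since $c_i=c_p+\xi_{p+1}+\cdots+\xi_i$, we get $\xi_{p+1}=\cdots=\xi_n=0$ and $c_n=1$.

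It follows that for distinct $j,k>p$ the roots $\pm\e_j\pm\e_k$ are not free, and $\theta+2\e_j$ is not a weight. Since $\xi_n=0$, all $\lambda_a$ have integer coordinates. If $\e_j$ were active, some $\mathcal B$-module in the proof of Lemma \ref{lem:active} would have two positive even $m_a$, and $\theta+2\e_j$ would be a weight. So the span of $\e_{p+1},\dots,\e_n$ contains no active root, and it must be $\mathcal F^\perp$.

Thus only the $z_{\pm\e_j}$ with $j>p$ can fail to be scalars. Consider the subalgebra of type $B_2$ with short roots $\pm\e_j,\pm\e_k$. Its Casimir element acts on $V(\theta)$ as a scalar plus a nonzero multiple of $\kappa_{\e_j}+\kappa_{\e_k}$. Hence $\kappa_{\e_j}$ and $\kappa_{\e_k}$ commute on $V(\theta)$. Both lie in $\mathcal E$ by (\ref{kappa}), so $z_{\e_j}$ and $z_{\e_k}$ commute.
\end{proof}

\section{The Terwilliger algebras of ordered set partitions}\label{s:T}

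Let $\Omega$ be a finite set. Let $\theta=(k_1\ge\cdots\ge k_n\ge1)$ be a partition of $|\Omega|$ with $n\ge2$. Let $X$ be the set of maps $x:\Omega\to\{1,\dots,n\}$ with $|x^{-1}(i)|=k_i$ for all $i$. The orbits of ${\rm Sym}(\Omega)$ on $X\times X$ are labelled by the matrices
$$
N(x,y)=\bigl(|x^{-1}(i)\cap y^{-1}(j)|\bigr)_{i,j}.
$$
They form an association scheme with adjacency algebra $\End_{{\rm Sym}(\Omega)}(\C^X)$. For $n=2$ it is the scheme of a Johnson graph.

Fix $x_0\in X$. The \emph{Terwilliger algebra} $\T(x_0)$ \cite{Ter} is generated by the adjacency algebra and the diagonal projections onto the level sets of $y\mapsto N(x_0,y)$. It is contained in the centralizer algebra $\mathbf C(x_0)$ of the stabilizer of $x_0$ in ${\rm Sym}(\Omega)$. Counting orbits shows that $\dim\mathbf C(x_0)$ is the number $M(\theta)$ of $n\times n\times n$ arrays over $\N$ whose plane sums in each of the three directions are $k_1,\dots,k_n$.

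Let $\mathbf P$ be the set of tuples $\bl=(\lambda_1,\dots,\lambda_n)$ such that $\lambda_a$ is a partition of $k_a$ with at most $n$ parts and $\sum_a\lambda_a$ dominates $\theta$. We read partitions as weights of $\sll_n$. Let $d_\bl$ be the coefficient of $t_1^{k_1}\cdots t_n^{k_n}$ in the product of Schur polynomials $s_{\lambda_1}\cdots s_{\lambda_n}$. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$.

\begin{thm}\label{thm:T}
The $\T(x_0)$-module $\C^X$ is the direct sum, over $\bl\in\mathbf P$, of $f^{\lambda_1}\cdots f^{\lambda_n}$ copies of the irreducible module $L_\bl(\theta)$ of dimension $d_\bl$. The modules for $\bl$ and $\bmu$ are isomorphic if and only if $\bl\sim_\theta\bmu$. Consequently
$$
\T(x_0)\cong\bigoplus_{\bl\in\mathbf P/\sim_\theta}\End(\C^{d_\bl}),\qquad
\dim\T(x_0)=\sum_{\bl\in\mathbf P/\sim_\theta}d_\bl^{\,2}.
$$
Moreover $\T(x_0)=\mathbf C(x_0)$ if and only if $\sim_\theta$ is equality on $\mathbf P$.
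\end{thm}
\begin{proof}
Take $\g=\sll_n$ and $r=n$. Then $\C^X$ is the $\theta$-weight space of
$$
(\C^n)^{\otimes\Omega}=\bigotimes_{a=1}^n(\C^n)^{\otimes x_0^{-1}(a)}.
$$
By Schur--Weyl duality, $U(\g)^\h$ maps onto the adjacency algebra. The weight of $y\in X$ under the $a$th copy of $\h$ records the $a$th row of $N(x_0,y)$. By Lemma \ref{lem:gen}, $\T(x_0)$ is therefore the image of $\HH_3$. Schur--Weyl duality in each factor gives the stated direct sum, and it shows that $\mathbf C(x_0)\cong\bigoplus_{\bl\in\mathbf P}\End(\C^{d_\bl})$. Now apply Theorems \ref{thm:irr}(i) and \ref{thm:iso}.
\end{proof}

\begin{thm}\label{thm:dim}
The dimension of $\T(x_0)$ is as follows in these cases:
\begin{enumerate}
\item Suppose that for every repeated part $k\ge2$ of $\theta$, one of $k-1,k+1$ is also a part. Then $\T(x_0)=\mathbf C(x_0)$ and $\dim\T(x_0)=M(\theta)$.
\item Suppose that $n\ge3$ and $\theta=(k,\dots,k)$. Then
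$$
\dim\T(x_0)=\begin{cases}M(\theta)&\hbox{if $n\nmid k$},\\ M(\theta)-(n-1)\bigl(H_n(k/n)-1\bigr)&\hbox{if $n\mid k$},\end{cases}
$$
where $H_n(j)$ counts the $n\times n$ matrices over $\N$ with all row and column sums $j$.
\end{enumerate}
\end{thm}
\begin{proof}
(i): Suppose that $\bl\sim_\theta\bmu$ are distinct elements of $\mathbf P$. Put $c_l=\sum_{m\le l}(\xi_m-k_m)$ for $0\le l\le n$. The tuples differ by an exchange at a component of $S$ that involves the coordinates $i,\dots,j$, say. Then $k_i=\cdots=k_j=k$ is a repeated part. We have $c_{i-1}=c_j=0$, $\xi_i\ge k+1$ and $\xi_j\le k-1$. For some $a$, the restriction of $\mu_a-\lambda_a$ to these coordinates is a nonzero monotone vector with sum zero. So $\lambda_a$ and $\mu_a$ differ in the $i$th and in the $j$th coordinate. In particular $\xi_j>0$ and $k\ge2$.

If $i>1$, then $k_{i-1}=\xi_{i-1}+c_{i-2}\ge\xi_i\ge k+1$. Suppose that $k_{i-1}=k+1$. Then $c_{i-2}=c_{i-1}=0$, so $\lambda_a$ and $\mu_a$ agree in the coordinate $i-1$. Also $\xi_{i-1}=\xi_i$, so each of them has equal coordinates $i-1$ and $i$. This is a contradiction, and $k_{i-1}\ge k+2$. In the same way $k_{j+1}\le k-2$ if $j<n$. So neither $k-1$ nor $k+1$ is a part, contrary to the hypothesis.

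(ii): Here $\theta$ is the zero weight, and $S=\Pi$ unless all factors are trivial. So the classes with more than one element consist of tuples with exactly one nontrivial factor. A trivial factor is the rectangular partition $(k/n,\dots,k/n)$, which exists only if $n\mid k$. In that case every other partition $\lambda$ of $k$ with at most $n$ parts gives one class of size $n$. For this class $d_\bl$ is the Kostka number $K_{\lambda,(k/n,\dots,k/n)}$. By the Robinson--Schensted--Knuth correspondence, the squares of these Kostka numbers over all $\lambda$ add up to $H_n(k/n)$. The rectangular partition contributes $1$.
\end{proof}

It remains to place these results among earlier ones. The realization of the Hahn relations in a twofold tensor product in rank one is known in mathematical physics; see \cite[\S4]{FGVVZ}. The closest predecessor of Theorems \ref{thm:irr} and \ref{thm:iso} is \cite[Theorem 1.7]{Huang}, which has a version for $U_q(\sll_2)$ in \cite{HuangQ}. Those proofs identify the weight spaces with explicit modules for the Hahn algebra or its $q$-analog. The idea of splitting $\Omega$ along $x_0$ in Theorem \ref{thm:T} is taken from \cite[\S5]{Huang}. The case $n=2$ of that theorem is known \cite{Ter,TFIL,Huang}, and the comparison with a centralizer algebra in that case is due to Tan, Fan, Ito and Liang \cite{TFIL}.

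The algebra generated by $\h$ and the $\kappa_\alpha$ on a single irreducible module was studied by Millson and Toledano Laredo \cite{MTL}. They proved that it is irreducible on all weight spaces for $\sll_3$. They also showed that it can be reducible on zero weight spaces for every simple $\g$ other than $\sll_2$ and $\sll_3$. Outside type $A$ their examples lie in $\bigwedge^2\g$, as does the one in Remark \ref{rem:sharp}. Rajan \cite{Rajan} proved that for simple $\g$ the $\g$-module $L_\bl$ determines its nontrivial factors up to order. Theorem \ref{thm:iso} recovers the ordered factors, up to exchanges, from one weight space with its $\HH_3$-action.

Among the tools, Lemma \ref{lem:WE}(ii) is a form of the Wigner--Eckart theorem, and Lemma \ref{lem:ext} rests on the standard passage between weight modules and $U(\g)^\h$-modules. The summand $L(\xi-\delta)$ in the proof of Lemma \ref{lem:active} goes back to Dynkin.

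\begin{thebibliography}{9}

\bibitem{FGVVZ}
L. Frappat, J. Gaboriaud, L. Vinet, S. Vinet and A. Zhedanov, \emph{The Higgs and Hahn algebras from a Howe duality perspective}, arXiv:1811.09359.

\bibitem{Huang}
H.-W. Huang, \emph{The Clebsch--Gordan coefficients of $U(\sll_2)$ and the Terwilliger algebras of Johnson graphs}, J. Combin. Theory Ser. A \textbf{203} (2024), 105833.

\bibitem{HuangQ}
H.-W. Huang, \emph{An imperceptible connection between the Clebsch--Gordan coefficients of $U_q(\sll_2)$ and the Terwilliger algebras of Grassmann graphs}, arXiv:2308.07851.

\bibitem{Hum}
J. E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics, vol. 9, Springer, 1972.

\bibitem{MTL}
J. J. Millson and V. Toledano Laredo, \emph{Casimir operators and monodromy representations of generalised braid groups}, Transform. Groups \textbf{10} (2005), 217--254.

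\bibitem{Rajan}
C. S. Rajan, \emph{Unique decomposition of tensor products of irreducible representations of simple algebraic groups}, Ann. of Math. (2) \textbf{160} (2004), 683--704.

\bibitem{TFIL}
Y.-Y. Tan, Y.-Z. Fan, T. Ito and X. Liang, \emph{The Terwilliger algebra of the Johnson scheme $J(N,D)$ revisited from the viewpoint of group representations}, European J. Combin. \textbf{80} (2019), 157--171.

\bibitem{Ter}
P. Terwilliger, \emph{The subconstituent algebra of an association scheme}, Parts I--III, J. Algebraic Combin. \textbf{1} (1992), 363--388; \textbf{2} (1993), 73--103 and 177--210.

\end{thebibliography}

\end{document}
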